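\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Charged domain walls and the Landau ground state in thin ferromagnetic films with fourfold anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a theory of domains for large ultrathin ferromagnetic films from the full three-dimensional micromagnetic energy. For any material with finitely many in-plane easy directions, the energy $\Gamma$-converges to a line energy in which the walls and the edge of the sample may carry magnetic charge. For fourfold anisotropy we compute this limit, and we minimize it on every rectangle aligned with the easy axes. Below an explicit threshold the uniform state is optimal. Above it, the only ground states are two Landau flux-closure patterns, whose $90^\circ$ walls are in general slightly charged.
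\end{abstract}

\noindent\emph{Keywords}: magnetic domains, thin films, Landau state, $\Gamma$-convergence

\section{Introduction}

Landau and Lifshitz \cite{LL} explained magnetic domains by the tendency of a ferromagnet to close its flux. The simplest instance is the \emph{Landau pattern} in a rectangle: four domains circulate along the edges, separated by four $90^\circ$ walls and one $180^\circ$ wall. Domain theory arrives at this pattern by comparing the energies of a few chosen candidates \cite{HS}. One would like to obtain it from micromagnetics, with no assumption on the competitors. The natural setting is a film with two orthogonal in-plane easy axes, a \emph{fourfold film}, since all four domains can then point along easy directions.

For a body $D\subset\R^3$ with magnetization $M_s m$, where $m:D\to\Sp^2$, the micromagnetic energy in Gaussian units is
\begin{equation}\label{phys}
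\frac12\int_D\big(A|\nabla m|^2+K\Phi(m)\big)+2\pi M_s^2\int_{\R^3}|\nabla U_m|^2,
\qquad \Delta U_m=\dv(m1_D).
\end{equation}
Its three terms are the exchange, anisotropy and stray field energies \cite{HS,DKMO}. For a film of thickness $d$, the relevant lengths and ratios are
\[
\ell=\Big(\frac{A}{4\pi M_s^2}\Big)^{1/2},\qquad L=\Big(\frac AK\Big)^{1/2},\qquad Q=\frac{\ell^2}{L^2},\qquad \nu=\frac{dL}{\ell^2}.
\]
A wall is \emph{charged} if the normal component of $m$ differs on its two sides. In a sample of lateral size $R$, such a charge has an energy of order $\nu\ln(R/L)$ relative to that of a neutral wall.

\textsc{Lund and Muratov} \cite{LM} constructed the neutral one-dimensional $90^\circ$ and $180^\circ$ walls of fourfold films. Their simulations of rectangles show nearly uniform states in a small sample and halves of Landau patterns in larger ones. They observed that the $90^\circ$ walls are tilted away from the neutral direction, and they expected the tilt to vanish in the limit of large samples. They also asked for the $\Gamma$-limit of the energy in a regime which admits charged walls both in the bulk and at the boundary. One-dimensional edge walls were later studied in \cite{LMS}.

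The closest answer so far is due to \textsc{Kn\"upfer and Shi} \cite{KS}. They found the $\Gamma$-limit of a reduced two-dimensional energy for a uniaxial film on a periodic strip. There are then two phases and no edge, and strongly charged walls form zigzags. The passage from three dimensions is left open in \cite{KS}. Films with a perpendicular easy axis were treated by \textsc{Kn\"upfer, Muratov and Nolte} \cite{KMN}. For Landau states, the available results include compactness in soft films \cite{IO}, flux closure when exchange is omitted \cite{JK}, and scaling laws in the presence of magnetostriction \cite{VDJ}. We know of no earlier proof that the Landau pattern is selected by minimizing \eqref{phys}.

In this article we find the $\Gamma$-limit of \eqref{phys} in the regime of charged walls, for an arbitrary finite set of in-plane easy directions and including the edge. We then solve the limit problem for fourfold rectangles. Unlike \cite{LM,KS}, we do not impose $m_3=0$. That constraint excludes vortices, and with them the full Landau pattern, whereas in the three-dimensional model vortices have negligible energy in this regime.

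\subsection{Sharp-interface model for charged walls}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain whose boundary consists of finitely many $C^1$ arcs, and let $D=R\Omega\times(0,d)$. Put
\[
\eps=L/R,\qquad h=d/R=Q\nu\eps,\qquad \Omega_h=\Omega\times(0,h).
\]
With length measured in units of $R$ and energy in units of $AdR/(2L)$, \eqref{phys} becomes
\begin{equation}\label{Eeps}
E_\eps(m)=\frac1h\int_{\Omega_h}\Big(\eps|\nabla m|^2+\frac{\Phi(m)}{\eps}\Big)+\frac1{Q\eps h}\int_{\R^3}|\nabla U_m|^2,
\qquad m\in H^1(\Omega_h;\Sp^2).
\end{equation}
We fix the material, that is, $Q>0$ and a smooth $\Phi\ge0$, and consider films which are both large and thin:
\begin{equation}\label{regime}
\eps\to0,\qquad \nu=\nu_\eps\to0,\qquad \lambda_\eps:=\frac{\nu}{2\pi}|\ln\eps|\to\lambda\in(0,\infty].
\end{equation}
We assume that the potential
\[
W(m)=\Phi(m)+m_3^2/Q
\]
vanishes exactly on a finite set $\Z=\{z_1,\dots,z_N\}$, $N\ge1$, and that $W\ge C^{-1}\dist^2(\cdot,\Z)$. The \emph{wells} $z_j$ lie in the film plane, which we identify with $\R^2$. For $z,z'\in\Sp^2$ let $c(z,z')$ be the infimum of $2\int\sqrt{W(\gamma)}\,|\gamma'|$ over paths $\gamma$ in $\Sp^2$ from $z$ to $z'$.

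A domain pattern is an element $u$ of $\A=BV(\Omega;\Z)$, always extended by zero outside $\Omega$. We write $J_u$ for its jump set in $\Omega$, $n$ for the normal, and $[u]=u^+-u^-$ for the jump. On $\partial\Omega$, $n$ is the outer normal and $u$ denotes the inner trace. The energy suggested by domain theory is
\begin{equation}\label{F}
F_\lambda(u)=\int_{J_u}\Big(c(u^+,u^-)+\lambda([u]\cdot n)^2\Big)\dd\Ha+\lambda\int_{\partial\Omega}(u\cdot n)^2\dd\Ha ,
\end{equation}
with $\infty\cdot0=0$. This functional is in general not lower semicontinuous: walls can gain energy by forming zigzags or by splitting, and an edge can gain energy by covering itself with another domain. We denote by $\E_\lambda$ its lower semicontinuous envelope on $\A$ with respect to $L^1$ convergence. Finally, $m_\eps\to u$ means that $h^{-1}\int_{\Omega_h}|m_\eps-u|^2\to0$.

\section{Main results}

The first theorem says that relaxing \eqref{F} accounts for everything the three-dimensional magnetization can do to lower its energy.

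\begin{thm}[$\Gamma$-limit]\label{T1}
In the regime \eqref{regime} the following hold.
\begin{enumerate}
\item[(i)] If $E_\eps(m_\eps)$ is bounded, then $m_\eps\to u$ along a subsequence, for some $u\in\A$.
\item[(ii)] If $m_\eps\to u\in\A$, then $\liminf E_\eps(m_\eps)\ge\E_\lambda(u)$.
\item[(iii)] For every $u\in\A$ there are $m_\eps\to u$ with $\limsup E_\eps(m_\eps)\le\E_\lambda(u)$.
\end{enumerate}
Moreover, $\E_\infty=F_\infty$.
\end{thm}

The remaining results concern fourfold films, by which we now mean
\begin{equation}\label{four}
\Phi=m_1^2m_2^2\ \text{ with }Q\le1,\qquad\text{or}\qquad \Phi=m_1^2m_2^2+m_2^2m_3^2+m_3^2m_1^2\ \text{ with any }Q .
\end{equation}
In both cases $\Z=\{\pm e_1,\pm e_2\}$. For $\lambda<\infty$ define
\[
f(q)=\min_{t\ge1}\Big(t+\frac{\lambda q^2}{t}\Big)=
\begin{cases}1+\lambda q^2&\text{if }\lambda q^2\le1,\\ 2\sqrt\lambda\,|q|&\text{if }\lambda q^2\ge1.\end{cases}
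\]

\begin{thm}[Wall and edge energies]\label{T2}
For a fourfold film and $0<\lambda<\infty$,
\begin{equation}\label{explicit}
\E_\lambda(u)=\int_{J_u}\sigma(u^+,u^-,n)\dd\Ha+\int_{\partial\Omega}\sigma_\partial(u,n)\dd\Ha .
\end{equation}
For a $90^\circ$ wall, $\sigma(z,z',n)=f((z-z')\cdot n)$. For a $180^\circ$ wall, $\sigma(z,-z,\cdot)$ is the largest convex, positively one-homogeneous function whose value at each unit vector $n$ is at most
\begin{equation}\label{180}
\min\big\{2+4\lambda(z\cdot n)^2,\ f(n_1+n_2)+f(n_1-n_2)\big\}.
\end{equation}
At the edge,
\[
\sigma_\partial(z,n)=\min\big\{\lambda(z\cdot n)^2,\ \lambda(z^\perp\cdot n)^2+f(|z\cdot n|-|z^\perp\cdot n|)\big\}.
\]
\end{thm}

\noindent The function $f$ is the zigzag energy of \cite{KS}. The second entry in \eqref{180} describes a wall split into two $90^\circ$ walls, and the second entry in $\sigma_\partial$ describes a thin domain along the edge.

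Now let $\Omega=(0,a)\times(0,b)$ with $a\le b$. For $0<s\le b$ the Landau pattern $u^s$ is given by
\[
\psi_s=\min\{sx_1,\ s(a-x_1),\ ax_2,\ a(b-x_2)\},\qquad u^s=\Big(-\frac{\partial_2\psi_s}{a},\ \frac{\partial_1\psi_s}{s}\Big).
\]
It has a triangular closure domain of height $s/2$ at each short edge and a central $180^\circ$ wall of length $b-s$. Its $90^\circ$ walls are neutral only if $s=a$. Put
\begin{gather*}
\kappa=\min\{\lambda,2\sqrt\lambda\},\qquad H(s,a)=\sqrt{s^2+a^2}\;f\Big(\frac{s-a}{\sqrt{s^2+a^2}}\Big),\\
e(\lambda)=\min_{0<s\le b}\big\{2(b-s)+2H(s,a)\big\}.
\end{gather*}
We shall see that the last minimum is attained at a unique $s_*\in[a,b]$. For $\lambda=\infty$ we set $s_*=a$ and $e(\infty)=2b+2(\sqrt2-1)a$.

\begin{thm}[Ground states of rectangles]\label{T3}
For a fourfold rectangle and $0<\lambda\le\infty$,
\[
\lim_{\eps\to0}\min E_\eps=\min\E_\lambda=\min\{2\kappa a,\ e(\lambda)\}.
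\]
The equation $2\kappa a=e(\lambda)$ has a unique solution $\lambda_c=\lambda_c(b/a)\ge\sqrt2$, and $\lambda_c(1)=\sqrt2$.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c$ and $\lambda<4$, the only minimizers of $\E_\lambda$ are the uniform states $\pm e_2$, together with $\pm e_1$ if $a=b$.
\item[(ii)] If $4\le\lambda<\lambda_c$, the states $\pm e_2$ are minimizers. So are continuous families of C- and S-states, which have a triangular domain $\pm e_1$ along each short edge.
\item[(iii)] If $\lambda_c<\lambda\le\infty$, the only minimizers are the Landau patterns $\pm u^{s_*}$.
\end{enumerate}
Every sequence of minimizers of $E_\eps$ has a subsequence converging to a minimizer of $\E_\lambda$.
\end{thm}

\noindent In physical terms, a thin square of side $R$ passes from a single domain to the Landau state when $\ln(R/L)$ is asymptotic to $2\sqrt2\,\pi\ell^2/(dL)$.

The proofs are given in \S3. In \S4 we compute the tilt of the walls and compare with the simulations of \cite{LM}, and in \S5 we list some open questions.

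\section{Proofs of main results}

We use standard facts on $BV$ functions from \cite{AFP}. Constants $C$ may depend on $\Omega$, on the material, on a finite $\lambda$, and on the energy bound of the sequence considered, but not on $\eps$. We assume throughout that $\nu\le1$ and $h\le\eps$.

\subsection{The $\Gamma$-limit: Proof of theorem \ref{T1}}

The difficulty is that the stray field energy of a charged wall is spread over all lengths between $\eps$ and $1$, and the pattern may look different at each of them. We choose one length at which it looks like a collection of isolated straight walls, and build a competitor for $F_\lambda$ at that length. The idea of finding such a length from the decay of total variation under mollification is due to \textsc{Conti, Garroni and M\"uller} \cite{CGM}, in a model of dislocations. Their theorem requires a pointwise positive definite kernel, which the dipolar interaction does not have.

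We begin with three lemmas. Let $\hat g$ be the unitary Fourier transform on $\R^2$, and let $\omega(t)=1-(1-e^{-t})/t$. Then $0\le\omega(t)\le\min\{1,t/2\}$ and $|\omega(t)-t/2|\le t^2/6$. Define
\begin{gather*}
P_\eps(v)=\int_\Omega\Big(\eps|\nabla v|^2+\frac{W(v)}\eps\Big),\\
S_\eps(g)=\frac1{Q\eps}\int\omega(h|k|)\frac{|k\cdot\hat g|^2}{|k|^2}\dd k,\qquad
\widetilde S_\eps(g)=\frac1{Q\eps}\int\omega(h|k|)|\hat g|^2\dd k .
\end{gather*}
Thus $S_\eps^{1/2}$ is a seminorm on planar vector fields, and $S_\eps\le\widetilde S_\eps$. A map $v=(v',v_3)\in H^1(\Omega;\Sp^2)$ is extended by zero, and is also viewed as a magnetization independent of $x_3$.

\begin{lemma}[Short scales]\label{L1}
For $v\in H^1(\Omega;\Sp^2)$ and $u\in\A$,
\begin{gather}
E_\eps(v)=P_\eps(v)+S_\eps(v')-\widetilde S_\eps(v_3),\qquad
\widetilde S_\eps(v_3)\le C\sqrt\nu\,\big(1+P_\eps(v)\big),\label{split}\\
S_\eps(v'-u)\le C\sqrt\nu\,\big(1+P_\eps(v)+\eps^{-1}\|v-u\|_{L^2}^2+|Du|(\R^2)\big).\label{close}
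\end{gather}
\end{lemma}

\begin{proof}
The field $\nabla U_v$ is the $L^2$ projection of $v1_{\Omega_h}$ onto gradients. Taking the Fourier transform in $\R^3$ and integrating over the third frequency gives the well-known formula (see e.g.\ \cite{KoSl})
\[
\int_{\R^3}|\nabla U_v|^2=h\int\Big((1-\omega(h|k|))|\hat v_3|^2+\omega(h|k|)\frac{|k\cdot\hat v'|^2}{|k|^2}\Big)\dd k .
\]
This is the identity in \eqref{split}. Averaging $|e^{ik\cdot y}-1|^2$ over $|y|\le t$ shows that
\begin{equation}\label{transl}
\int\min\{1,t^2|k|^2\}|\hat g|^2\dd k\le C\,\Theta_t(g),\qquad \Theta_t(g):=\sup_{|y|\le t}\|g(\cdot+y)-g\|_{L^2}^2 .
\end{equation}
Since $\min\{1,t\}\le\sqrt\nu+\nu^{-1/2}\min\{1,t^2\}$, it follows that
\[
\widetilde S_\eps(g)\le C\eps^{-1}\big(\sqrt\nu\,\|g\|_{L^2}^2+\nu^{-1/2}\Theta_h(g)\big).
\]
We have $\Theta_h(v)\le h^2\|\nabla v\|^2_{L^2(\Omega)}+Ch$, where the last term comes from the points within distance $h$ of $\partial\Omega$. Also $\Theta_t(u)\le Ct|Du|(\R^2)$. Both estimates follow on taking $g=v_3$ and $g=v'-u$ and using $h=Q\nu\eps$.
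\end{proof}

\begin{lemma}[Reduction to a pattern]\label{L2}
Let $E_\eps(m_\eps)\le C$. There are $v_\eps\in H^1(\Omega;\Sp^2)$ and $u_\eps\in\A$ with $|Du_\eps|(\R^2)\le C$ and
\[
\frac1h\int_{\Omega_h}|m_\eps-u_\eps|^2+\|v_\eps-u_\eps\|_{L^2}^2\le C\eps,\qquad
P_\eps(v_\eps)+S_\eps(u_\eps)\le E_\eps(m_\eps)+o(1).
\]
\end{lemma}

\begin{proof}
Let $v_\eps$ be a horizontal slice of $m_\eps$ whose exchange and anisotropy energy is at most the average over all slices. Then
\[
\int_{\Omega_h}|m_\eps-v_\eps|^2\le h^2\int_{\Omega_h}|\partial_3m_\eps|^2\le Ch^3/\eps .
\]
As $m\mapsto\nabla U_m$ is a contraction in $L^2$, the square roots of the last term of \eqref{Eeps} for $m_\eps$ and for $v_\eps$ differ by at most $C\nu$. Hence $E_\eps(v_\eps)\le E_\eps(m_\eps)+o(1)$. By \eqref{split}, $P_\eps(v_\eps)$ is bounded and
\[
P_\eps(v_\eps)+S_\eps(v_\eps')\le E_\eps(m_\eps)+o(1).
\]
Fix $\rho>0$ smaller than half the distance between any two wells. On the set $\{\rho/2<|v_\eps-z_j|<\rho\}$ the potential $W(v_\eps)$ is bounded below, so the integral of $|\nabla v_\eps|$ there is at most $CP_\eps(v_\eps)$. The coarea formula gives $\rho_j\in(\rho/2,\rho)$ such that $\{|v_\eps-z_j|<\rho_j\}$ has perimeter at most $C$. Let $u_\eps=z_j$ on this set, and $u_\eps=z_1$ on the rest of $\Omega$. Then $|v_\eps-u_\eps|^2\le CW(v_\eps)$, and \eqref{close} allows us to replace $S_\eps(v_\eps')$ by $S_\eps(u_\eps)$.
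\end{proof}

Let $\phi_r(x)=(2\pi r^2)^{-1}e^{-|x|^2/(2r^2)}$. We measure the charge of a pattern at length $r$ by
\[
G_r(u)=2\sqrt\pi\,r\int_{\R^2}|\phi_r*\dv u|^2 ,
\]
where the divergence is taken in $\R^2$ and so includes the edge charge.

\begin{lemma}[Decomposition into scales]\label{L3}
If $u\in\A$ and $|Du|(\R^2)\le M$, then $G_r(u)\le CM$ and
\begin{equation}\label{scales}
\Big|S_\eps(u)-\frac{\nu}{2\pi}\int_\eps^1G_r(u)\frac{\mathrm dr}r\Big|\le C(1+M)\,\nu(1+|\ln\nu|).
\end{equation}
Moreover, $G_r(u)\to\int_{J_u}([u]\cdot n)^2\dd\Ha+\int_{\partial\Omega}(u\cdot n)^2\dd\Ha$ as $r\to0$.
\end{lemma}

\begin{proof}
The function $\phi_r*\dv u$ is bounded by $C/r$ and has $L^1$ norm at most $CM$. This gives the first bound. The two terms in \eqref{scales} are integrals of $|k\cdot\hat u|^2/|k|^2$ against the multipliers
\[
\frac\nu h\,\omega(h|k|)\qquad\text{and}\qquad\frac{\nu|k|}{\sqrt\pi}\int_{\eps|k|}^{|k|}e^{-t^2}\dd t .
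\]
For $|k|\le1/\eps$, each differs from $\nu|k|/2$ by at most $C\nu(1+\eps|k|^2)$. For $|k|>1/\eps$, each is at most $C\nu\min\{|k|,1/h\}$. By \eqref{transl}, $\int_{|k|>1/t}|\hat u|^2\le CMt$ for all $t>0$. Summing over dyadic shells gives \eqref{scales}, since $\eps/h=1/(Q\nu)$.

Finally, $\dv u=q\,\Ha$ on $J_u\cup\partial\Omega$, where $q$ is the jump of the normal component. Therefore
\[
G_r(u)=\int_{J_u\cup\partial\Omega}q\cdot2\sqrt\pi\,r\,(\phi_{\sqrt2r}*\dv u)\dd\Ha .
\]
The second factor is bounded. At every approximate jump point it tends to its value for a straight jump, which is $q$. Dominated convergence applies.
\end{proof}

We can now prove the theorem. Part (i) follows from lemma \ref{L2} and compactness in $BV$. For part (ii) we may assume that $E_\eps(m_\eps)$ is bounded, and we take $v_\eps,u_\eps$ from lemma \ref{L2}. In steps 1--4 the number $\lambda$ is finite, and we use only that $\liminf\lambda_\eps\ge\lambda$.

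\medskip
\emph{Step 1: Choice of the length.} Put $\Lambda=|\ln\eps|$ and $z_0=0$. For $0\le j\le N$ let $\chi_j$ be the indicator function of $\{u_\eps=z_j\}$; in particular $\chi_0=1_{\R^2\setminus\Omega}$. The function
\[
V(r)=\sum_{j=0}^N\int_{\R^2}|\phi_r*D\chi_j|
\]
is bounded by $C$, and it is non-increasing by the semigroup property of Gaussians. Hence $\Delta(r):=V(r/\Lambda)-V(2r)$ is non-negative and $\int_0^\infty\Delta(r)\,\mathrm dr/r\le C\ln(2\Lambda)$.

Take mean values with respect to $\mathrm dr/r$ over the interval $(\eps\Lambda,1/\Lambda)$, which has measure $\Lambda-2\ln\Lambda$. The mean of $\sqrt\Lambda\,\Delta(r)$ tends to zero. By lemma \ref{L3}, the mean of $\lambda G_r(u_\eps)$ is at most $S_\eps(u_\eps)+o(1)$. So there is $r=r_\eps$ in this interval with
\begin{equation}\label{goodr}
\lambda G_r(u_\eps)\le S_\eps(u_\eps)+o(1),\qquad \Delta(r)\to0 .
\end{equation}
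Define the measure
\[
\mu=\Big(1_\Omega\Big(\eps|\nabla v_\eps|^2+\frac{W(v_\eps)}\eps\Big)+2\sqrt\pi\,\lambda r\,|\phi_r*\dv u_\eps|^2\Big)\dd x .
\]
By \eqref{goodr} and lemma \ref{L2}, $\mu(\R^2)\le E_\eps(m_\eps)+o(1)$.

\medskip
\emph{Step 2: Rigidity at most points.} Let $g_j=\phi_{r/\Lambda}*\chi_j$, and consider the non-negative function
\[
\mathcal D=\phi_r*|v_\eps-u_\eps|^2+\sum_{j=0}^N\Big(\phi_r*|g_j-\chi_j|+r\big(\phi_r*|\nabla g_j|-|\phi_r*\nabla g_j|\big)\Big).
\]
Its integral is at most $C\eps+Cr/\Lambda+r\Delta(r)=o(r)$. We can thus choose $\eta_\eps\to0$ so that $\mathcal B=\{\mathcal D>\eta_\eps\}$ has area $o(r)$. Call a point $x$ \emph{good} if the disc $B_r(x)$ is not contained in $\mathcal B$.

We claim that, for any sequence of good points $x_\eps$, the maps $u_\eps(x_\eps+r\,\cdot)$ and $v_\eps(x_\eps+r\,\cdot)$ have a common subsequential limit $u_*$ in $L^1_{\rm loc}(\R^2)$. Furthermore, $u_*$ is either constant or takes two of the values $z_0,\dots,z_N$ on complementary half-planes.

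After a shift by at most $r$ we may assume that $\mathcal D(x_\eps)\to0$. Rescale so that $x_\eps=0$ and $r=1$. Since $0\le g_j\le1$, the vector $\int\phi_1\nabla g_j$ is bounded. Let $e$ be a unit vector in its direction. Then
\[
\int\phi_1\,\big(|\nabla g_j|-e\cdot\nabla g_j\big)\to0 .
\]
Hence $g_j$ is bounded in $BV_{\rm loc}$. Along a subsequence, $e\to e_*$ and $g_j\to g_*$ in $L^1_{\rm loc}$, and $|Dg_*|\le e_*\cdot Dg_*$ by lower semicontinuity. So $g_*$ is a non-decreasing function of $y\cdot e_*$. It is also the limit of $\chi_j$, because $\mathcal D(x_\eps)\to0$. It is therefore the indicator of a half-plane, of the plane, or of the empty set. These $N+1$ sets partition the plane, and two disjoint half-planes leave no room for a third. Finally, $v_\eps-u_\eps\to0$ locally by the first term of $\mathcal D$. This proves the claim.

\medskip
\emph{Step 3: The competitor.} We apply one step of convolution and thresholding, as in \cite{MBO}, with thresholds chosen by averaging. Let $w_j=\phi_r*\chi_j$ for $1\le j\le N$. As $\Omega$ is Lipschitz, there is $\tau\in(0,1/4)$, independent of $\eps$, with $\sum_jw_j\ge2\tau$ on $\overline\Omega$. For $t\in(0,\tau)^N$ and $x\in\Omega$, set $\tilde u_\eps(x)=z_j$, where $j$ maximizes $w_j(x)+t_j$. Let $\Sigma\subset\Omega$ be the set on which the maximizing index is not unique.

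For almost every $t$, each $t_j-t_i$ is a regular value of $w_i-w_j$. Then $\tilde u_\eps\in\A$ and $J_{\tilde u_\eps}\subset\Sigma$. By the coarea formula, for any Borel set $X$ the average of $\Ha(\Sigma\cap X)$ over $t$ is at most $C\sum_j\int_X|\nabla w_j|$. This is bounded for $X=\Omega$, and is at most $C|\mathcal B|/r$ for $X=\mathcal B$. We fix $t$ such that
\[
\Ha(\Sigma)\le C,\qquad \Ha(\Sigma\cap\mathcal B)\to0 .
\]
Where $u_\eps=z_i\ne\tilde u_\eps$ we have $w_i\le3/4$. Hence
\[
\|\tilde u_\eps-u_\eps\|_{L^1}\le C\sum_i\|w_i-\chi_i\|_{L^1}\le Cr\to0 .
\]

Let $\Sigma_g$ consist of the good points of $\Sigma$, and of the good points of $\partial\Omega$ at distance at least $\sqrt r$ from the endpoints of the $C^1$ arcs. If $Y$ is the set of points of $\partial\Omega$ which are not good, then
\[
\pi r^2\Ha(Y)\le\int_{\mathcal B}\Ha(\partial\Omega\cap B_r(y))\dd y\le Cr|\mathcal B|=o(r^2).
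\]
Thus $\Sigma_g$ contains all of $\Sigma\cup\partial\Omega$ except for a set of length $o(1)$.

\medskip
\emph{Step 4: Comparison of energies.} Let $p(x)$ be the integrand of $F_\lambda(\tilde u_\eps)$ at $x$, and fix $T\ge2$. We claim that for small $\eps$, every $x\in\Sigma_g$ satisfies
\begin{align}
\Ha(\Sigma_g\cap B_{Tr}(y))&\le(2T+1)r\qquad\text{for all }y\in B_{Tr}(x),\label{cA}\\
\mu(B_{Tr}(x))&\ge(2Tp(x)-C)\,r,\label{cB}
\end{align}
with $C$ independent of $T$. It suffices to verify this along a subsequence of an arbitrary sequence $x_\eps\in\Sigma_g$. Rescale around $x_\eps$ by $r$, and take $u_*$ from step 2. The functions $w_j$ and $\phi_1*\dv u_\eps$ then converge in $C^1_{\rm loc}$ to the corresponding functions for $u_*$.

Suppose first that $x_\eps\in\Sigma$. If $u_*$ took at most one non-zero value, then one $w_i(0)$ would be at least $2\tau-o(1)$ and the others would tend to zero. The maximizing index at $x_\eps$ would be unique, which it is not. So $u_*$ jumps between two wells $z_i,z_j$ across a line $\{y\cdot n=s\}$. In particular $\chi_0\to0$ locally, and the rescaled boundary leaves every compact set.

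On any fixed disc, $\max\{w_i,w_j\}\ge\frac12-o(1)$ and the other $w_l$ tend to zero. There $\Sigma$ is the level set of $w_i-w_j$ through the origin. The limit of $w_i-w_j$ is a Gaussian error function of $y\cdot n-s$, with non-vanishing derivative. Hence $\Sigma$ is locally a graph converging in $C^1$ to the line $\{y\cdot n=0\}$, which gives \eqref{cA}. It also follows that
\[
p(x_\eps)\to c(z_i,z_j)+\lambda q^2,\qquad q=(z_i-z_j)\cdot n,
\]
and $|w_i(0)-w_j(0)|\le\tau$ gives $|s|\le1$. The first part of the density of $\mu$ is at least $|\nabla c(v_\eps,z_i)|$. By lower semicontinuity of the total variation,
\[
\liminf\frac{\mu(B_{Tr}(x_\eps))}r\ge2\sqrt{T^2-s^2}\;c(z_i,z_j)+\frac{\lambda q^2}{\sqrt\pi}\int_{B_T}e^{-(y\cdot n-s)^2}\dd y .
\]
The right-hand side is at least $2T(c(z_i,z_j)+\lambda q^2)-C$, and \eqref{cB} follows.

Suppose next that $x_\eps\in\partial\Omega$. The rescaled boundaries converge locally in $C^1$ to a line through the origin, with normal $n$. So $u_*$ is zero on one side of this line and equals a well $z_i$ on the other. On bounded parts of the rescaled $\Omega$ we have $w_i\ge\frac12-o(1)$, while the other $w_l$ tend to zero. There $\Sigma$ is empty and $\tilde u_\eps=z_i$. This gives \eqref{cA} and $p(x_\eps)\to\lambda(z_i\cdot n)^2$. The second part of $\mu$ gives \eqref{cB} as before.

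Now integrate \eqref{cB} over $\Sigma_g$. Fubini's theorem and \eqref{cA} yield
\[
2T\int_{\Sigma_g}p\dd\Ha\le(2T+1)\,\mu(\R^2)+C .
\]
As $p$ is bounded and $T$ is arbitrary, $F_\lambda(\tilde u_\eps)\le E_\eps(m_\eps)+o(1)$. Since $\tilde u_\eps\to u$, this proves (ii) for finite $\lambda$.

\medskip
\emph{Step 5: The case $\lambda=\infty$.} Let $P(u)=\int_{J_u}c(u^+,u^-)\dd\Ha$. This functional is lower semicontinuous, because $c$ is a metric on $\Z$ \cite{Baldo}. The condition $\dv u=0$ in $\R^2$ is closed, so $\E_\infty=F_\infty$. For finite $\lambda'$ we have $\E_{\lambda'}\ge P$. The Cauchy--Schwarz inequality and lower semicontinuity also give
\[
\big(|\dv u|(\R^2)\big)^2\le C\big(1+\E_{\lambda'}(u)\big)\E_{\lambda'}(u)/\lambda',
\]
with $C$ independent of $\lambda'$. Steps 1--4 show that $\E_{\lambda'}(u)\le\liminf E_\eps(m_\eps)$ for every finite $\lambda'$. Hence $\dv u=0$ and $F_\infty(u)=P(u)\le\liminf E_\eps(m_\eps)$.

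\medskip
\emph{Step 6: The upper bound.} By a diagonal argument, it suffices to find $m_\eps\to u$ with $\limsup E_\eps(m_\eps)\le F_\lambda(u)+\delta\Ha(J_u)$ whenever $F_\lambda(u)<\infty$ and $\delta>0$. We obtain $m_\eps$ from a mollification, in the spirit of \cite{Pol}. In this step constants may depend on $u$ and $\delta$.

For large $T$ there are smooth curves $\gamma_{ij}:\R\to\Sp^2$, $i<j$, equal to $z_i$ on $(-\infty,-T/2]$ and to $z_j$ on $[T/2,\infty)$, such that
\[
\int_\R\big(|\gamma_{ij}'|^2+W(\gamma_{ij})\big)\le c(z_i,z_j)+\delta .
\]
They are obtained by reparametrizing nearly shortest paths \cite{Baldo}. Let $\rho$ be a radial mollifier which is positive exactly on $B_1$, and put $\zeta(s)=\int_{\{y_1<s\}}\rho$. On the edges of the simplex with vertices $\mathbf e_1,\dots,\mathbf e_N\in\R^N$, define
\[
\Pi\big((1-\zeta(s))\mathbf e_i+\zeta(s)\mathbf e_j\big)=\gamma_{ij}(Ts),\qquad |s|\le1 .
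\]
This map is smooth on each edge and constant near the vertices. It omits a point of $\Sp^2$, so by stereographic projection it extends to a smooth map $\Pi:\R^N\to\Sp^2$.

By a bi-Lipschitz reflection across $\partial\Omega$, extend $u|_\Omega$ to a $\Z$-valued map on $\R^2$ whose jump set $J$ has finite length and satisfies $\Ha(J\cap\partial\Omega)=0$. Let $\chi=\mathbf e_j$ where this map equals $z_j$, and set
\[
m_\eps=\Pi(\rho_{T\eps}*\chi),\qquad \rho_t=t^{-2}\rho(\cdot/t).
\]
Then $\|m_\eps-u\|^2_{L^2(\Omega)}\le C\eps$. Put $e_\eps=\eps|\nabla m_\eps|^2+W(m_\eps)/\eps$ and $l_\eps(x)=\Ha(J\cap B_{2T\eps}(x))$. We have $\eps|\nabla m_\eps|\le C\min\{1,l_\eps/\eps\}$. By the Poincar\'e inequality, $\rho_{T\eps}*\chi$ lies within $Cl_\eps/\eps$ of a vertex. Therefore $e_\eps\le Cl_\eps/\eps^2$, and
\[
P_\eps(m_\eps)=\int_J\Big(\int_{\Omega\cap B_{2T\eps}(y)}\frac{e_\eps(x)}{l_\eps(x)}\dd x\Big)\dd\Ha(y),
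\]
where the inner integral is bounded. It vanishes for small $\eps$ if $y\notin\overline\Omega$. For $\Ha$-almost every $y\in J_u$, with traces $z_i,z_j$, a blow-up shows that it tends to
\[
\int_{B_{2T}}\frac{(|\gamma_{ij}'|^2+W(\gamma_{ij}))(x\cdot n)}{2\sqrt{4T^2-(x\cdot n)^2}}\dd x=\int_\R\big(|\gamma_{ij}'|^2+W(\gamma_{ij})\big).
\]
Thus $\lim P_\eps(m_\eps)\le P(u)+\delta\Ha(J_u)$.

By lemma \ref{L1}, $E_\eps(m_\eps)\le P_\eps(m_\eps)+S_\eps(m_\eps')$ and $S_\eps(m_\eps'-u)\to0$. If $\lambda<\infty$, lemma \ref{L3} gives $S_\eps(u)\to F_\lambda(u)-P(u)$. If $\lambda=\infty$, then $\dv u=0$ and $S_\eps(u)=0$. This completes the proof of theorem \ref{T1}.\qed

\subsection{Wall and edge energies: Proof of theorem \ref{T2}}

In both cases of \eqref{four} we have $W\ge m_i^2(1-m_i^2)$ for $i=1,2$. So the gradient of $m_i|m_i|$ on $\Sp^2$ has length at most $2\sqrt W$. This gives $c\ge1$ for orthogonal wells and $c\ge2$ for opposite wells, and arcs of the equator attain these values.

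For the lower bound we use constant paired calibrations, a device of \textsc{Lawlor and Morgan} \cite{LaMo}. A map $\xi:\Z\to\R^2$ is a \emph{calibration} if
\[
(\xi(z)-\xi(z'))\cdot n\le c(z,z')+\lambda((z-z')\cdot n)^2
\]
for all $z,z'\in\Z$ and all unit vectors $n$.

\begin{lemma}[Calibrations]\label{L4}
Let $z\in\Z$ and $|n|=1$. For each $z'\in\Z\setminus\{z\}$ there is a calibration with $(\xi(z)-\xi(z'))\cdot n=\sigma(z,z',n)$. There is also a calibration with
\begin{equation}\label{edgecal}
\min_{z'\in\Z}\big\{\lambda(z'\cdot n)^2+(\xi(z)-\xi(z'))\cdot n\big\}\ge\sigma_\partial(z,n).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda t^2\le1$, the inequality $2tq-t^2\le q^2$ shows that
\begin{equation}\label{basic}
\xi(z')=2\lambda t\,z'+(1-\lambda t^2)1_{\{z'=z\}}\,n
\end{equation}
is a calibration. For a $90^\circ$ wall, put $q=(z-z')\cdot n$ and let $t$ be the point of $[-\lambda^{-1/2},\lambda^{-1/2}]$ nearest to $q$. Then $(\xi(z)-\xi(z'))\cdot n=f(q)$.

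For the edge, put $q=|z\cdot n|-|z^\perp\cdot n|$. If $q\le0$, take $\xi=0$. Otherwise take \eqref{basic} with $t=\operatorname{sgn}(z\cdot n)\min\{q,\lambda^{-1/2}\}$. Every $z'\ne z$ then satisfies $(\xi(z)-\xi(z'))\cdot n\ge f(q)$ and $|z'\cdot n|\ge|z^\perp\cdot n|$. This proves \eqref{edgecal}.

It remains to treat $180^\circ$ walls, and by symmetry we may take $z=e_1$. Let $b_\pm=e_1\pm e_2$, and define the convex sets
\begin{align*}
\K_\pm&=\{p:\ p\cdot n'\le1+\lambda(b_\pm\cdot n')^2\ \text{ for all }|n'|=1\},\\
\K_i&=\{p:\ p\cdot n'\le2+4\lambda(e_i\cdot n')^2\ \text{ for all }|n'|=1\},\qquad i=1,2 .
\end{align*}
If $q=b_\pm\cdot n$ satisfies $\lambda q^2>1$, there are unit vectors $n',n''$ and $s',s''\ge0$ with
\begin{equation}\label{zig}
n=s'n'+s''n'',\qquad b_\pm\cdot n'=b_\pm\cdot n''=\lambda^{-1/2}\operatorname{sgn}q,\qquad 2(s'+s'')=f(q).
\end{equation}
Together with \eqref{basic}, this shows that the support function of $\K_\pm$ equals $f(b_\pm\cdot n)$ at every unit vector $n$. Hence $\sigma(e_1,-e_1,\cdot)$ is the support function of $\K_1\cap(\K_++\K_-)$. Choose $g$ in this set with $g\cdot n=\sigma(e_1,-e_1,n)$, and write $g=p+p'$ with $p\in\K_+$ and $p'\in\K_-$. The linear map $\xi$ with $\xi(b_+)=p$ and $\xi(b_-)=p'$ satisfies $\xi(e_1)-\xi(-e_1)=g$. It is a calibration provided that $2\xi(e_2)=p-p'$ lies in $\K_2$. We show that the decomposition of $g$ can be chosen so that it does.

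Write $p=xb_++yb_-$ and $p'=y'b_++x'b_-$. By reflection symmetry, the conditions on $p$ and $p'$ say that $(x,y)$ and $(x',y')$ belong to the same convex set, and this set is invariant under changing the sign of either coordinate. We may alter the four numbers as long as $x+y'$ and $y+x'$ stay fixed. By decreasing absolute values we first arrange that $xy'\ge0$ and $yx'\ge0$. We can also arrange that
\begin{equation}\label{order}
(|x|-|x'|)(|y'|-|y|)\ge0 .
\end{equation}
Indeed, suppose that $|x|>|x'|$ and $|y|>|y'|$; the opposite case is symmetric. Transfer the amount $\min\{|x|-|x'|,|y|-|y'|\}$ from $|x|$ to $|y'|$. Both new points have coordinates bounded in absolute value by those of the old $(x,y)$, so they are admissible. The product in \eqref{order} is now zero.

The sign conditions and \eqref{order} give $(x+x')(y+y')\ge0$ and $(x-x')(y'-y)\ge0$. In Cartesian coordinates,
\begin{align*}
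g&=\big((x+x')+(y+y'),\ (x-x')+(y'-y)\big),\\
p-p'&=\big((x-x')-(y'-y),\ (x+x')-(y+y')\big).
\end{align*}
Therefore $|(p-p')_1|\le|g_2|$ and $|(p-p')_2|\le|g_1|$. The set $\K_1$ contains $g$ and is symmetric in both axes, and $\K_2$ is obtained from it by exchanging the coordinates. So $p-p'\in\K_2$.
\end{proof}

\emph{Step 1: Lower bound.} Let $u_k\to u$ in $L^1$ with $F_\lambda(u_k)$ convergent. Let $\mu_k$ be the measure on $\overline\Omega$ given by the integrands of $F_\lambda(u_k)$, and assume that $\mu_k\rightharpoonup\mu$. For a calibration $\xi$, put $\xi(0)=0$ and $g_\xi=\min_{z\in\Z}\{\lambda(z\cdot n)^2-\xi(z)\cdot n\}$ on $\partial\Omega$. As measures on $\R^2$,
\[
\mu_k\ge-\dv\xi(u_k)+g_\xi\,\Ha|_{\partial\Omega}.
\]
This inequality passes to the limit. Apply it to a countable dense set of calibrations and to their negatives. By lemma \ref{L4}, the density of $\mu$ with respect to $\Ha$ is at least $\sigma$ on $J_u$ and at least $\sigma_\partial$ on $\partial\Omega$. Thus $\E_\lambda(u)$ is at least the right-hand side of \eqref{explicit}.

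\medskip
\emph{Step 2: Upper bound for walls.} We show that
\[
\E_\lambda(u)\le F^*(u):=\int_{J_u}\sigma\dd\Ha+\lambda\int_{\partial\Omega}(u\cdot n)^2\dd\Ha .
\]
The theorem of \textsc{Braides, Conti and Garroni} \cite{BCG} states that every $u\in BV(\Omega;\Z)$ is an $L^1$ limit of maps with polygonal jump sets, along which all wall energies with continuous densities converge. In particular the convergence is strict in $BV$, so the traces converge in $L^1(\partial\Omega)$. We may therefore assume that $J_u$ is polygonal. Up to an arbitrarily small length, it then consists of finitely many disjoint closed segments in $\Omega$ which avoid the vertices. We modify $u$ in thin neighbourhoods of these segments.

If $n=s'n'+s''n''$ with $s',s''\ge0$, a segment with normal $n$ can be replaced by an arbitrarily fine zigzag with normals $n',n''$, whose facets have total lengths $s',s''$ per unit length. By \eqref{zig}, this achieves the energy $f$ for a $90^\circ$ wall. A $180^\circ$ wall can be replaced by a thin rectangle of an intermediate well. The two long sides are $90^\circ$ walls, so the second entry of \eqref{180} is achieved in the limit. Finally, each value of the convex envelope of \eqref{180} is realized by a combination of two normals, since we are in the plane. We form the corresponding zigzag and use the better entry of \eqref{180} on each facet. The same kind of construction appears for dislocations in \cite{CG}. This proves $\E_\lambda\le F^*$.

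\medskip
\emph{Step 3: Upper bound for the edge.} Cover all but a length $\delta$ of $\partial\Omega$ by finitely many disjoint closed $C^1$ arcs, on each of which $n$ stays within $\delta$ of a fixed unit vector $n_0$. For each arc choose a map $\theta:\Z\to\Z$, with $\theta(z)\in\{z,\pm z^\perp\}$, such that
\[
\sigma_\partial(z,n_0)=\lambda(\theta(z)\cdot n_0)^2+\sigma(z,\theta(z),n_0),
\]
where $\sigma(z,z,\cdot)=0$. Replace $u$ by $\theta(u)$ in the layer between the arc and its translate by $-sn_0$. As $s\to0$, the new patterns converge to $u$. The walls inside the layers and at their ends have vanishing length, and the traces of $u$ on the translated arcs converge in $L^1$ to the boundary trace. So the upper limit of $F^*$ along these patterns exceeds the right-hand side of \eqref{explicit} by at most $C\delta$. Step 2 and the lower semicontinuity of $\E_\lambda$ finish the proof.\qed

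\subsection{Rectangles: Proof of theorem \ref{T3}}

Minimizers of $E_\eps$ exist by the direct method. Their convergence, and that of the minimal energies, follow from theorem \ref{T1}. It remains to minimize $\E_\lambda$. We take $\lambda<\infty$ until the last step.

On the sides of the rectangle, $\sigma_\partial(z,n)=\kappa|z\cdot n|$. Theorem \ref{T2} also gives
\begin{equation}\label{rough}
\sigma(z,z',n)\ge c(z,z'),\qquad \sigma(z,z',n)\ge2\sqrt\lambda\,|(z-z')\cdot n| .
\end{equation}
For $180^\circ$ walls this holds because both right-hand sides extend to convex one-homogeneous functions lying below \eqref{180}. In particular, a neutral $180^\circ$ wall has energy $2$ per unit length. Hence
\[
\E_\lambda(\pm e_2)=2\kappa a,\qquad \E_\lambda(\pm u^s)=2(b-s)+2H(s,a).
\]

\begin{lemma}[Supporting line]\label{L5}
The minimum defining $e(\lambda)$ is attained at a unique $s_*\in[a,b]$. There are $0<\beta\le\alpha\le1$ such that $e(\lambda)=2\alpha b+2\beta a$ and, for every wall,
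\begin{equation}\label{key}
\sigma(u^+,u^-,n)\ge\alpha\,|[u_2]\,n_1|+\beta\,|[u_1]\,n_2| .
\end{equation}
Equality in \eqref{key} implies $a[u_1]n_1+s_*[u_2]n_2=0$.
\end{lemma}

\begin{proof}
The function $H$ is the support function of $\K_-$. It is convex, one-homogeneous, symmetric in its arguments, and $C^1$ away from the origin. For $s\le a$ we have $\partial_1H(s,a)\le\partial_1H(a,a)=1/\sqrt2<1$. So there is a minimizer $s_*$, and $s_*\ge a$.

Put $(\alpha,\beta)=\nabla H(s_*,a)$. Minimality gives $\alpha\le1$, with equality if $s_*<b$. By Euler's identity $H(s_*,a)=\alpha s_*+\beta a$, and so $e(\lambda)=2\alpha b+2\beta a$. Since $H(s_*,a)>s_*$, we also get $\beta>0$.

Let $n^*$ be the unit vector in the direction $(s_*,a)$, and let $q=n_1^*-n_2^*\ge0$. If $\lambda q^2\ge1$, then $\beta=-2\sqrt\lambda$, which is impossible. Thus $\lambda q^2<1$ and
\begin{equation}\label{grad}
(\alpha,\beta)=(1-\lambda q^2)\,n^*+2\lambda q\,(1,-1).
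\end{equation}
In particular $\beta\le\alpha$ and $\beta\le1/\sqrt2$. The convex function $f$ lies above its tangent at $q$. Hence, for every unit vector $n$,
\[
f(n_1-n_2)\ge2\lambda q(n_1-n_2)+1-\lambda q^2\ge\alpha n_1+\beta n_2 ,
\]
and equality throughout requires $n=n^*$. So the convex function $H(\cdot,a)$ touches its tangent at $s_*$ only there, which proves uniqueness.

For a $90^\circ$ wall, $|[u_1]|=|[u_2]|=1$ and
\[
\sigma=f([u]\cdot n)\ge f(|n_1|-|n_2|)\ge\alpha|n_1|+\beta|n_2| .
\]
Equality requires that $(|n_1|,|n_2|)=n^*$ and that $[u_1]n_1$ and $[u_2]n_2$ have opposite signs. This is the asserted relation. For a $180^\circ$ wall, $\sigma\ge2$ gives \eqref{key}. Equality then requires $[u]=\pm2e_2$ and $n=\pm e_1$, and the relation holds again.
\end{proof}

\emph{Step 1: The minimal energy.} Let $\lambda\ge1$, so that $\kappa\ge1\ge\alpha\ge\beta$. Call a horizontal line \emph{uniform} if $u$ is identically $e_2$ or identically $-e_2$ on it. Call a vertical line uniform if $u$ is identically $e_1$ or identically $-e_1$ on it.

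Suppose first that the uniform horizontal lines have positive measure. The flux $\varphi(x_2)=\int_\R u_2\dd x_1$ vanishes outside $[0,b]$ and has essential supremum $\|\varphi\|_\infty=a$. Its derivative is the projection of the measure $\dv u$ onto the $x_2$-axis. By \eqref{rough},
\begin{equation}\label{flux}
\E_\lambda(u)\ge\kappa\,|\dv u|(\R^2)\ge2\kappa a .
\end{equation}
If the uniform vertical lines have positive measure, the same argument gives \eqref{flux} with $b\ge a$ in place of $a$.

Suppose now that almost no line is uniform. By \eqref{key} and slicing,
\begin{equation}\label{slice}
\E_\lambda(u)\ge\int_0^bI_2(x_2)\dd x_2+\int_0^aI_1(x_1)\dd x_1 .
\end{equation}
Here, on each horizontal line,
\[
I_2=\alpha\Var(u_2)+\kappa\big(1-|u_2(0^+)|\big)+\kappa\big(1-|u_2(a^-)|\big),
\]
and $I_1$ is defined in the same way on vertical lines, with $u_1$ and $\beta$. On a line which is not uniform, either $u_2$ takes the value $0$, or it takes both values $\pm1$. In the first case, each of the two parts of the line on either side of a zero contributes at least $\min\{\alpha,\kappa\}=\alpha$. In the second case $\Var(u_2)\ge2$. So $I_2\ge2\alpha$, and likewise $I_1\ge2\beta$. Therefore
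\[
\E_\lambda(u)\ge2\alpha b+2\beta a=e(\lambda).
\]
This proves that $\min\E_\lambda=\min\{2\kappa a,e(\lambda)\}$ for $\lambda\ge1$.

From $f\ge1$ and from the choice $s=a$ we have, for every $\lambda$,
\begin{equation}\label{bounds}
2\sqrt{a^2+b^2}\le e(\lambda)\le2b+2(\sqrt2-1)a .
\end{equation}
In particular $\min\E_1=2a$. For $\lambda<1$ we have $\E_\lambda\ge\lambda\E_1$, because $F_\lambda\ge\lambda F_1$. So $\min\E_\lambda=2\lambda a$, and every minimizer of $\E_\lambda$ also minimizes $\E_1$.

\medskip
\emph{Step 2: The threshold.} The quantity
\[
f(q)/\sqrt\lambda=\min_{t\ge\lambda^{-1/2}}(t+q^2/t)
\]
is non-increasing in $\lambda$, and strictly decreasing while $\lambda q^2<1$. We saw in lemma \ref{L5} that $\lambda q^2<1$ at $s_*$. Hence the continuous function $e(\lambda)/\sqrt\lambda$ is strictly decreasing. By \eqref{bounds}, it decreases from $\infty$ to $0$. Since $\kappa/\sqrt\lambda$ is positive and non-decreasing, there is a unique $\lambda_c$, and $2\kappa a<e(\lambda)$ exactly when $\lambda<\lambda_c$. The bounds \eqref{bounds} give $\lambda_c\ge\sqrt2$, with equality if $a=b$.

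\medskip
\emph{Step 3: Minimizers below the threshold.} Let $1\le\lambda<\lambda_c$. By step 1, a minimizer gives equality in \eqref{flux}. If $\lambda<4$, then $\kappa<2\sqrt\lambda$, and \eqref{rough} shows that $\sigma>\kappa|[u]\cdot n|$ on every wall. So there are no walls, and $u$ is constant. This proves (i) for $\lambda\ge1$, and the case $\lambda<1$ was reduced to $\lambda=1$ in step 1.

If $\lambda\ge4$, take $t>0$ so small that $t<a/2$ and $\lambda(a-t)^2\ge a^2+t^2$. Starting from $u=e_2$, set $u=e_1$ in the triangle with vertices $(0,b)$, $(a,b)$, $(a,b-t)$. The energy $2\sqrt\lambda\,a$ of the top edge is replaced by the wall energy $2\sqrt\lambda\,(a-t)$ plus the edge energy $2\sqrt\lambda\,t$. The total is unchanged. The same holds for $u=e_1$ in the triangle with vertices $(0,0)$, $(a,0)$, $(0,t)$, and for $u=-e_1$ in the mirror images of these triangles about $x_1=a/2$. Combining one triangle at each end gives the S- and C-states of (ii).

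\medskip
\emph{Step 4: Minimizers above the threshold.} Let $\lambda>\lambda_c$, so that $\kappa>1\ge\alpha$, and let $u$ be a minimizer. By step 1, almost no line is uniform, equality holds in \eqref{key} almost everywhere on $J_u$, and $I_2=2\alpha$ and $I_1=2\beta$ on almost every line. Because $\kappa>\alpha$, the equality $I_2=2\alpha$ forces $|u_2|=1$ at both ends of the line and $\Var(u_2)=2$. The same holds for $u_1$ on vertical lines. In particular $u\cdot n=0$ on $\partial\Omega$.

By lemma \ref{L5}, the field $(au_1,s_*u_2)$ is therefore divergence-free in $\R^2$. So there is a Lipschitz function $\Psi$, vanishing outside $\Omega$, with
\[
\partial_1\Psi=s_*u_2,\qquad \partial_2\Psi=-au_1 .
\]
These equations imply $|\Psi|\le\psi_{s_*}$. They also imply that $u_2$ has mean zero on almost every horizontal line. Since it has variation $2$ and end values of modulus $1$, it is monotone there, running from $\pm1$ to $\mp1$. At almost every point where $u_2\ne0$, it follows that $|\Psi|$ equals $s_*x_1$ or $s_*(a-x_1)$. In the same way, $|\Psi|$ equals $ax_2$ or $a(b-x_2)$ at almost every point where $u_1\ne0$. Hence $|\Psi|=\psi_{s_*}$. This function is positive in $\Omega$, so $\Psi=\pm\psi_{s_*}$ and $u=\pm u^{s_*}$.

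\medskip
\emph{Step 5: The case $\lambda=\infty$.} A pattern of finite energy is divergence-free in $\R^2$. It is tangent to the boundary and has almost no uniform lines. Its $90^\circ$ walls have $|n_1|=|n_2|$, and its $180^\circ$ walls are parallel to the magnetization. So \eqref{key} holds with $c$ in place of $\sigma$ and with $(\alpha,\beta)=(1,\sqrt2-1)$. Slicing gives $F_\infty(u)\ge2\alpha b+2\beta a=F_\infty(u^a)$. If equality holds, the variation is $2$ on almost every line, and step 4 applies with $s_*=a$.\qed

\section{Comparison with simulations}

Let $b>a$, and let $\vartheta$ be the angle between the $90^\circ$ walls of $u^{s_*}$ and their neutral direction. In \eqref{grad} we have $q=\sqrt2\sin\vartheta$ and $n_1^*=\cos(\pi/4-\vartheta)$. Since $2\lambda q\le\alpha\le1$, we have $s_*<b$ for large $\lambda$. Then $\alpha=1$, that is,
\[
(1-2\lambda\sin^2\vartheta)\cos(\pi/4-\vartheta)+2\sqrt2\,\lambda\sin\vartheta=1,
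\qquad\text{so}\qquad
\vartheta=\frac{\sqrt2-1}{4\lambda}+O(\lambda^{-2}).
\]
The walls of the ground state are thus charged for every finite $\lambda>\lambda_c$, and they approach $45^\circ$ at a rate inversely proportional to $\nu\ln(R/L)$. This is the behaviour anticipated in \cite{LM}.

The rest of this section is only an indication. The simulations in \cite{LM} concern stationary states of an in-plane model with $\nu\ge5$, which is outside the regime \eqref{regime}. They use $b=2a$, for which the equations above give $\lambda_c\approx2.40$. Take $R$ to be the width of the sample. The run with $\nu=5$ and $R=8L$ has $\lambda_\eps\approx1.65$, and it shows nearly uniform states. The runs with $R=32L$ and $\nu=5,10$ have $\lambda_\eps\approx2.76$ and $5.52$, and they show half-Landau states. The predicted tilts for these two values are about $2^\circ$ and $1^\circ$.

\section{Conclusions and further work}

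In the regime \eqref{regime}, three-dimensional micromagnetics reduces to a relaxed line energy for any material with finitely many non-degenerate in-plane easy directions. For fourfold rectangles, this energy selects the Landau pattern above a sharp threshold.

Several questions remain. Our proofs use $\nu\to0$. At fixed $\nu$ the internal structure of the walls contributes at leading order, and identifying the limit requires deciding whether the one-dimensional walls of \cite{LM} are optimal among two-dimensional competitors. The model with the constraint $m_3=0$ is not covered either. Its limit should retain the winding of the magnetization, and it may favour other patterns. Finally, it would be useful to compute $\E_\lambda$ for other anisotropies, such as sixfold ones, and to find the ground states of other shapes.

\end{document}
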